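\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fil}{\operatorname{Fil}}
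\newcommand{\mesh}{\tfrac{1}{p-1}\Z}

\begin{document}

\title{On generic slopes of exponential sums in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11L07, 11S40}
\keywords{Exponential sums, L-function, Generic Newton polygon, Hasse determinant, Finite field}

\begin{abstract}
For a generic polynomial of degree $d$ in $n$ variables, the $p$-adic slopes of the associated exponential sum equal the Hodge slopes when $p\equiv1\bmod d$. We treat all primes $p\nmid d$. For every $n$ and every $\lambda\in\frac1{p-1}\Z$, we give a closed formula for the supporting line of slope $\lambda$ of the generic Newton polygon. There is no lower bound on $p$ and no upper bound on $\lambda$. In particular, each generic slope differs from the corresponding Hodge slope by less than $2/(p-1)$, whatever $n$ and $d$ are. The same results hold for toric sums attached to products of simplices, and the formula extends to characters of any $p$-power order. The proof views affine space as a symmetric power of the line and evaluates a Hasse determinant at multilinear expressions in a polynomial of one variable.
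\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a prime $p$, a power $q=p^a$ and a nontrivial character $\psi$ of $\F_p$. To $f\in\F_q[x_1,\ldots,x_n]$ one attaches the sums and the L-function
\begin{align*}
S_k(f)=\sum_{x\in\F_{q^k}^n}\psi\big(\Tr_{\F_{q^k}/\F_p}f(x)\big),\qquad
\LF(f,T)=\exp\Big(\sum_{k\geq1}S_k(f)\frac{T^k}{k}\Big).
\end{align*}
Summing over the torus instead gives $S_k^*(f)$ and $\LF^*(f,T)$. Under a smoothness hypothesis the complex absolute values of the reciprocal roots are known, and they do not depend on the residue class of $p$. Their $q$-adic valuations, called the \emph{slopes}, are harder to find. Adolphson and Sperber \cite{AS89} bounded the Newton polygon from below by a Hodge polygon, and Wan's decomposition theorems \cite{Wan93,Wan04} show in many cases that the two agree if $p$ satisfies a suitable congruence. This is how Lin and Wan \cite{LinW} computed the slopes of inverted Kloosterman sums for $p\equiv1\bmod(n+1)$. They asked what happens for the other primes, where the Hodge polygon is no longer attained.

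We study this question for the most classical family in $n$ variables. Suppose $p\nmid d$. A polynomial of degree $d$ is a \emph{Deligne polynomial} if its leading form defines a smooth projective hypersurface. For such $f$, the function $\LF(f,T)^{(-1)^{n-1}}$ is a polynomial of degree $(d-1)^n$, pure of weight $n$ \cite{Del74}. By Grothendieck's specialization theorem \cite{Kat79} there is a lowest Newton polygon in the family, and it is attained on a dense open set. It is called the \emph{generic Newton polygon}, and we write $s_1\leq s_2\leq\cdots$ for its slopes. The \emph{Hodge slopes} $w_1\leq w_2\leq\cdots$ are the numbers
\begin{align*}
\frac{u_1+\cdots+u_n}{d},\qquad 1\leq u_1,\ldots,u_n\leq d-1.
\end{align*}
Sperber \cite{Spe86} proved that $s_i=w_i$ when $p\equiv1\bmod d$. For the other residue classes, the generic polygon in one variable was found by Zhu \cite{Zhu03} for large $p$, and by Blache and F\'erard \cite{BF07} for $p>3d$. In several variables, Wan's conjecture \cite[Conjecture 1.11]{Wan04} that the generic polygon tends to the Hodge polygon as $p\to\infty$ is treated by Blache \cite{Bla11}, Zhu \cite{Zhu12} and Ren \cite{Ren26}. The last of these gives an error $O(1/p)$ for the slopes below one, for any fixed Newton polytope and large $p$. When $p$ is small compared with $d$, the known results mostly concern the first slope \cite{SZ02,Bla12}.

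Our main theorem holds for all $n$, $d$ and $p\nmid d$, and along the whole polygon. Write $x_+=\max(x,0)$. The supporting line of slope $\lambda$ of a Newton polygon with slopes $s_i$ is
\begin{align*}
y=\lambda x-\sum_i(\lambda-s_i)_+ .
\end{align*}
The Hodge bound says that $\sum(\lambda-s_i)_+\leq\sum(\lambda-w_i)_+$. It becomes an equality, at all $\lambda$ in the value group of $\Q_p(\zeta_p)$, once $x_+$ is replaced on the right by
\begin{align*}
\rho(x)=\frac{\lfloor px\rfloor-\lfloor x\rfloor}{p-1}\quad(x\geq0),\qquad \rho(x)=0\quad(x<0).
\end{align*}

\begin{Th}\label{thm1}
Let $n\geq1$ and $p\nmid d$. The generic slopes of Deligne polynomials of degree $d$ in $n$ variables satisfy
\begin{align}\label{main}
\sum_i(\lambda-s_i)_+=\sum_i\rho(\lambda-w_i)\qquad\text{for every }\lambda\in\mesh .
\end{align}
\end{Th}

In base $p$, the function $\rho$ keeps the integer part of $x$ and repeats its first digit after the point forever. So $\rho(x)=x_+$ on $\mesh$, and for $p\equiv1\bmod d$ we recover Sperber's theorem. In general the correction is a fixed proportion of the whole. For example, if $n=2$, $\lambda=1$ and $d\to\infty$ with $p$ fixed, then
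\begin{align*}
\sum_i(1-s_i)_+\sim\Big(\frac16-\frac1{12p}\Big)d^2,\qquad\text{while}\qquad\sum_i(1-w_i)_+\sim\frac{d^2}6 .
\end{align*}

There is a toric version, in which the variables may be split into groups with separate degrees. Let $\Sigma_n\subset\R^n$ be the convex hull of the origin and the unit vectors. The Hodge slopes of a polytope are recalled in subsection \ref{subsec21}.

\begin{Th}\label{thm2}
Let $\Delta=d_1\Sigma_{n_1}\times\cdots\times d_b\Sigma_{n_b}$, with $n=n_1+\cdots+n_b$ and $p\nmid d_1\cdots d_b$. Let $s_i$ be the generic slopes of $\LF^*(f,T)^{(-1)^{n-1}}$ for non-degenerate $f$ with Newton polytope $\Delta$, and let $w_i$ be the Hodge slopes of $\Delta$. Then \eqref{main} holds.
\end{Th}

Formula \eqref{main} locates every individual slope, uniformly in all parameters.

\begin{Cor}\label{cor1}
In Theorems \ref{thm1} and \ref{thm2}, we have
\begin{align*}
|s_i-w_i|<\frac1p+\frac1{p-1}\qquad\text{for all }i.
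\end{align*}
Put $D=d$ in the first case and $D=\operatorname{lcm}(d_1,\ldots,d_b)$ in the second. If $p>3D$, then for each Hodge slope $w$ the generic Newton polygon has the vertex
\begin{align*}
\Big(\#\{i: w_i\leq w\},\ \frac1{p-1}\sum_{w_i\leq w}\big(\lceil pw_i-w\rceil-\lceil w_i-w\rceil\big)\Big).
\end{align*}
\end{Cor}

It also passes to all layers of the Artin--Schreier--Witt tower of $f$. For a character $\chi$ of $\Z_p$ of order $p^\ell$, let $\LF^*(f,\chi,T)$ be the L-function of the sums $\sum_x\chi(\Tr\hat f(\hat x))$ over the torus, where the coefficients and the points are replaced by their Teichm\"uller lifts. For non-degenerate $f$, its $(-1)^{n-1}$-th power is a polynomial \cite{LWei07}.

\begin{Cor}\label{cor2}
In Theorem \ref{thm2}, suppose that $f$ has the generic Newton polygon. For every $\ell\geq1$, every $\chi$ of order $p^\ell$ and every $\lambda\in\mesh$, the slopes $s$ of $\LF^*(f,\chi,T)^{(-1)^{n-1}}$ satisfy
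\begin{align*}
\sum_s(\lambda-p^{\ell-1}s)_+=\sum_i\ \sum_{0\leq j_1,\ldots,j_n<p^{\ell-1}}\rho(\lambda-w_i-j_1-\cdots-j_n).
\end{align*}
\end{Cor}

\begin{remark}
The theorems determine the generic polygon to the resolution $1/(p-1)$. They do not give its exact shape between two consecutive supporting lines. They concern full families, and so do not decide the slopes of the special family in \cite{LinW}.
\end{remark}

The inequality $\leq$ in \eqref{main} is easy: one rounds Dwork's estimates up to the next possible valuation. Equality requires a certain Hasse determinant to be nonzero modulo $p$. For $\lambda\geq1$ its entries involve Artin--Hasse coefficients of arbitrary index, and for $p<d$ the usual large-prime approximations are not available. We proceed as follows. Polynomials of degree at most $d$ on $\mathbb A^n=\operatorname{Sym}^n\mathbb A^1$ are the symmetric polynomials of degree at most $d$ in each variable. Among them are
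\begin{align*}
F\big(h(x_1),\ldots,h(x_n)\big),\qquad F\text{ symmetric and multilinear},\quad\deg h=d.
\end{align*}
For these, the Dwork operator is close to a tensor product of one-variable data with the Dwork operator of $F$. The discrepancy is a Witt vector carry, and we show that it is triangular modulo the Jacobian ideal. This reduces the problem to a Toeplitz minor for $h$ and to Gauss sums over $\F_p$ for $F$.

Section \ref{sec2} sets up Dwork theory in the form we need and gives a criterion for the rounded bound to be attained. Section \ref{sec3} proves that the Hasse determinant is nonzero and deduces the results above.

The rounding of Dwork's estimates goes back to \cite{Zhu03,BF07} in one variable. In several variables it underlies Ren's improved Hodge polygon for parallelotopes and triangles \cite{Ren20,Ren17}; see also Zhu \cite{Zhu16} for rectangles. Lemma \ref{lemone} below uses an extremal monomial, as in \cite{Zhu03,BF07}, and Lemma \ref{lemmulti} is a twisted instance of Wan's decomposition method \cite{Wan93,Wan04}.

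\section{Preliminaries on Dwork operators}\label{sec2}

\subsection{Supporting lines and Hodge slopes}\label{subsec21}
For a $p$-adic entire function $P(T)=\prod(1-\alpha_iT)$ with slopes $s_i=\ord_q\alpha_i$ in increasing order, put
\begin{align*}
\Lambda(P,\lambda)=\sum_i(\lambda-s_i)_+=\max_{j\geq0}\,(j\lambda-s_1-\cdots-s_j).
\end{align*}
This is additive in $P$, so it extends to quotients of entire functions. For a series $W=\sum_wm_wt^w$ with integer coefficients and exponents tending to infinity, put $\rho(W,\lambda)=\sum_wm_w\rho(\lambda-w)$. Then
\begin{align}\label{shift}
\Lambda(P(qT),\lambda)=\Lambda(P,\lambda-1),\qquad\rho(tW,\lambda)=\rho(W,\lambda-1).
\end{align}

Let $\Delta\subset\R^n$ be an $n$-dimensional integral polytope containing the origin. For a lattice point $u$ in the cone over $\Delta$, let $w(u)$ be the least $c\geq0$ with $u\in c\Delta$. Put $W_\Delta=\sum_ut^{w(u)}$. The \emph{Hodge slopes} of $\Delta$ are defined by $(1-t)^nW_\Delta=\sum_it^{w_i}$.

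A Laurent polynomial $f$ with Newton polytope $\Delta$ is \emph{non-degenerate} if its restriction $f^\delta$ to each face $\delta$ not containing the origin has no critical point on the torus. In Theorem \ref{thm2} a general $f$ has this property. Indeed, $f^\delta$ is homogeneous of degree $d_j$ in some group of variables, so a critical point lies on $f^\delta=0$, and this hypersurface is smooth by Bertini's theorem.

\subsection{The rounded bound}\label{subsec22}
Let $E(z)=\exp(\sum_lz^{p^l}/p^l)=\sum_j\varepsilon_jz^j\in\Z_p[[z]]$ be the Artin--Hasse series, with $\varepsilon_j=0$ for $j<0$. Let $\pi$ be the uniformizer of $\Z_p[\zeta_p]$ with $E(\pi)=\psi(1)$. Let $f=\sum a_ux^u$ be any Laurent polynomial over $\F_q$ supported in $\Delta$, possibly degenerate, and write
\begin{align*}
E_f=\prod_uE(\pi\hat a_ux^u)=\sum_{u}\sum_{e}\pi^eF_{u,e}(\hat a)x^u .
\end{align*}
Here $F_{u,e}$ is a homogeneous polynomial of degree $e$ over $\Z_p$, and it vanishes unless $e\geq w(u)$. Let $\Psi(\sum c_ux^u)=\sum c_{pu}x^u$, and let $\sigma$ be the Frobenius of $\Q_q(\pi)$ over $\Q_p(\pi)$. The semilinear operator $U=\sigma^{-1}\circ\Psi\circ E_f$ acts completely continuously on the Banach space $\cB$ over $\Q_q(\pi)$ with basis $\pi^{\lceil w(u)\rceil}x^u$. Put $C(f,T)=\det(1-TU^a)$. Dwork's trace formula \cite{Wan04} reads
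\begin{align}\label{trace}
\LF^*(f,T)^{(-1)^{n-1}}=\prod_{i=0}^nC(f,q^iT)^{(-1)^i\binom ni}.
\end{align}

Now fix $\lambda=m/(p-1)$ with $m\in\Z$, and put
\begin{align*}
\alpha(w)=\lceil pw-\lambda\rceil,\qquad\beta(w)=\lceil w-\lambda\rceil,\qquad c(w)=\alpha(w)-\beta(w).
\end{align*}
We write $\alpha(u)$ for $\alpha(w(u))$, and likewise for $\beta$ and $c$. Since $p\lambda=\lambda+m$, we have $m-c(w)=\lfloor p(\lambda-w)\rfloor-\lfloor\lambda-w\rfloor$. Therefore
\begin{align}\label{cw}
\Big(\lambda-\frac{c(w)}{p-1}\Big)_+=\rho(\lambda-w),\qquad
c(w)<m\Leftrightarrow w\leq\lambda-\frac1p,\qquad c(w)\leq m\Leftrightarrow w\leq\lambda+\frac1p .
\end{align}
If $F_{pv-u,e}\neq0$, then $e\geq pw(v)-w(u)$, and so $e\geq\alpha(v)-\beta(u)$. Hence, in the basis $\pi^{\beta(u)}x^u$, the matrix of $\Psi\circ E_f$ is $(\pi^{c(v)}M_{vu})$ with $M$ integral. The reduction of $M$ modulo $\pi$ is
\begin{align}\label{Mbar}
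\overline M_{vu}=F_{pv-u,\ \alpha(v)-\beta(u)}(a).
\end{align}
Taking exterior powers, the sum of the $j$ smallest slopes of $C$ is at least the sum of the $j$ smallest numbers $c(v)/(p-1)$. By \eqref{cw},
\begin{align}\label{bound}
\Lambda(C(f,T),\lambda)\leq\rho(W_\Delta,\lambda).
\end{align}

The same estimate holds on cohomology. We need this only for Corollary \ref{cor1}.

\begin{Th}[{\cite[\S3]{AS89}, \cite{Spe86}, \cite[\S4]{AS00}}]\label{thas}
Let $P=\LF^*(f,T)^{(-1)^{n-1}}$ with $f$ non-degenerate, or let $P=\LF(f,T)^{(-1)^{n-1}}$ with $f$ a Deligne polynomial. Then $P=\det(1-TU^a)$ on a finite-dimensional cohomology space. This space has a basis of monomials whose weights are the Hodge slopes $w_i$, and in this basis the $(i,j)$ entry of $U$ has $\pi$-adic order at least $pw_i-w_j$.
\end{Th}

The entries lie in $\Q_q(\pi)$, over which the whole construction is defined. So their orders are integers, and the argument above gives
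\begin{align}\label{boundL}
\Lambda(P,\lambda')\leq\sum_i\Big(\lambda'-\frac{c(w_i)}{p-1}\Big)_+\qquad\text{for all }\lambda'\in\R .
\end{align}

\subsection{A criterion for sharpness}\label{subsec23}

\begin{Def}
We call $f$ sharp at $\lambda$ if equality holds in \eqref{bound}. Let $S=\{u:w(u)\leq\lambda\}$. The Hasse determinant at $\lambda$ is the polynomial $\mathcal H_\lambda=\det(\overline M_{vu})_{u,v\in S}\in\F_p[a]$.
\end{Def}

For small $p$, the value $c(u)=m$ is usually taken both inside and outside $S$. Thus $\mathcal H_\lambda$ is one of many minors of the same valuation, and cancellation among them has to be excluded.

\begin{Lemma}\label{lemcrit}
\begin{enumerate}[(i)]
\item Sharpness at $\lambda$ is a Zariski open condition on $f$, and it depends only on the matrix $\overline M$.
\item Let $X$ be a linear space of Laurent polynomials supported in $\Delta$. If $\mathcal H_\lambda$ is not identically zero on $X$, then a general member of $X$ is sharp at $\lambda$.
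\end{enumerate}
\end{Lemma}
\begin{proof}
Call a set of exponents optimal if it contains $\{c<m\}$ and is contained in $\{c\leq m\}$. Let $B_j$ be the matrix of $j\times j$ minors of $\overline M$ indexed by the optimal sets of size $j$. On all these sets $\sum c(u)$ has the same value $Y_j$. Now $f$ is sharp if and only if, for some $j$ that is the size of an optimal set, the $j$ smallest slopes add up to $Y_j/(p-1)$. This means that the integral operator $\pi^{-Y_j}\bigwedge^jU$ is not nilpotent modulo $\pi$. Its rows at non-optimal sets vanish modulo $\pi$. So the condition is
\begin{align}\label{prod}
B_j^{\sigma^{\ell-1}}\cdots B_j^\sigma B_j\neq0,
\end{align}
where $\ell$ is the size of $B_j$. This proves (i).

The set $S$ is optimal by \eqref{cw}. Take $j=\#S$, and put $\beta(S')=\sum_{u\in S'}\beta(u)$. By \eqref{Mbar}, the entry $(B_j)_{S',S''}$ is homogeneous of degree $Y_j+\beta(S')-\beta(S'')$. The $(S,S)$ entry of \eqref{prod} is the sum of the products
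\begin{align*}
\prod_{i=0}^{\ell-1}(B_j)_{S_{i+1},S_i}^{\,p^i}\qquad(S_0=S_\ell=S).
\end{align*}
Such a product is homogeneous, and its degree is a constant minus $\sum_{i=1}^{\ell-1}(p^i-p^{i-1})\beta(S_i)$. Since $\beta\leq0$ on $S$ and $\beta\geq1$ elsewhere, $S$ is the unique minimizer of $\beta$ among sets of size $j$. So the term with all $S_i=S$ is alone in its degree. It is a power of $\mathcal H_\lambda$, and (ii) follows.
\end{proof}

\begin{Lemma}\label{lemsub}
For each $w$, let $\Omega_w$ be a subspace of the $\Q$-span of the monomials of weight $w$. Suppose that the closed span $\Omega\subset\cB$ of the $\Omega_w$ is stable under $U$. If $f$ is sharp at $\lambda$, then
\begin{align*}
\Lambda\big(\det(1-TU^a\mid\Omega),\lambda\big)=\sum_w(\dim\Omega_w)\,\rho(\lambda-w).
\end{align*}
\end{Lemma}
\begin{proof}
In the $\Z$-span of the monomials of weight $w$, choose a basis that contains a basis of $\Omega_w$. As $\beta$ and $c$ depend only on $w$, the rows of the new matrix have the same divisibility as before. The matrix is block triangular, and the analogue of \eqref{bound} holds for both $\Omega$ and $\cB/\Omega$. The sum of these two inequalities is an equality, so each of them is one.
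\end{proof}

\subsection{Gauss sums and Witt vectors}\label{subsec24}

\begin{Lemma}\label{lemgauss}
For $0\leq\mu\leq p-1$, every leading principal minor of $\Gamma_\mu=(\varepsilon_{\mu+pi-j})_{i,j\geq0}$ is nonzero modulo $p$.
\end{Lemma}
\begin{proof}
Let $\mu\leq p-2$. In the basis $(\pi x)^j$, the operator $\Psi\circ x^{-\mu}E(\pi x)$ has matrix $\operatorname{diag}(\pi^{\mu+(p-1)i})\Gamma_\mu$. Put $g=-\sum_{x\in\F_p^*}\hat x^{-\mu}\psi(x)$. By Dwork's trace formula and the Hasse--Davenport relation, the $k$-th power of the operator has trace $g^k/(1-p^k)$. So its Fredholm determinant is $\prod_{i\geq0}(1-p^igT)$. Stickelberger's theorem gives $\ord_\pi g=\mu$. Hence the coefficient of $T^l$ has order exactly $\sum_{i<l}(\mu+(p-1)i)$, and only the leading minor can contribute to that order. Finally, the first row of $\Gamma_0$ is $(1,0,0,\ldots)$, and deleting the first row and column of $\Gamma_0$ leaves $\Gamma_{p-1}$.
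\end{proof}

For Witt vectors over an $\F_p$-algebra we write $[y]$ for the Teichm\"uller representative and $V$ for the Verschiebung. We use the standard identities
\begin{align}\label{witt}
V(\xi)V(\eta)=pV(\xi\eta),\qquad V(\xi)[y]=V(\xi[y^p]),\qquad(\xi_l)_l\cdot[y]=(\xi_ly^{p^l})_l .
\end{align}
Over a graded algebra, say that $\xi$ has \emph{degree one} if each $\xi_l$ is homogeneous of degree $p^l$. Such vectors form a module over the Witt vectors of the degree zero part. The Artin--Hasse map $\mathrm{AH}(\xi)=\prod_lE(\xi_l)$ is a homomorphism from this additive group to the units of the completed algebra; see \cite[Chapter V, \S16]{Ser88}.

\section{Proof of the Main Theorems}\label{sec3}

Split $n$ variables $x_1,\ldots,x_n$ into groups of sizes $n_1,\ldots,n_b$, and let $\mathfrak S=\mathfrak S_{n_1}\times\cdots\times\mathfrak S_{n_b}$ permute them. Write $d(i)=d_j$ when $x_i$ lies in the $j$-th group. We apply section \ref{sec2} to the box $\prod_i[0,d(i)]$, whose weight function is $\max_iu_i/d(i)$. Let $X$ be the space of $\mathfrak S$-invariant polynomials supported in the box.

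\begin{Th}\label{thmhasse}
Suppose $p\nmid d_1\cdots d_b$. For every $\lambda\geq0$ in $\mesh$, the Hasse determinant $\mathcal H_\lambda$ of the box is not identically zero on $X$.
\end{Th}

\subsection{Proof of Theorem \ref{thmhasse}}\label{subsec31}
Write $\lambda=k+m_0/(p-1)$ with integers $k\geq0$ and $0\leq m_0\leq p-2$. For a vector $N$, put $|N|=\max_iN_i$. We identify a subset $I\subset\{1,\ldots,n\}$ with its indicator vector.

\subsubsection{A graded model}
Put $\kappa_i=\lfloor m_0d(i)/(p-1)\rfloor$. Each $u\in\Z^n_{\geq0}$ can be written uniquely as
\begin{align}\label{coord}
u_i=N_id(i)+\kappa_i-r_i,\qquad N_i\geq0,\quad0\leq r_i<d(i).
\end{align}
We write $N=N(u)$. Then $\beta(u)=|N(u)|-k$ and $\alpha(v)=|N(pv)|-k$. Since $p\kappa_i\leq m_0d(i)+\kappa_i<p\kappa_i+p$, we have
\begin{align}\label{rows}
u\in S\iff|N(u)|\leq k,\qquad v\in S\iff|N(pv)|\leq pk+m_0 .
\end{align}

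For each $i$ let $H_i(t)=\sum_{r<d(i)}a_{i,r}t^r$ with $a_{i,0}=1$. The other coefficients are indeterminates, and $H_i$ depends only on the group containing $i$. Let $c_1,\ldots,c_n$ be further indeterminates, and let $K$ be the field generated over $\F_p$ by all of these. With one more variable $\tau$, consider the invariant polynomial
\begin{align}\label{special}
f=\sum_{I\neq\emptyset}c_{\#I}\prod_{i\in I}\tau\,x_i^{d(i)}H_i(1/x_i).
\end{align}
We show that $\mathcal H_\lambda(f)\neq0$ by examining its lowest term in $\tau$.

Let $\cO_i=K[t_i]/(t_i^{d(i)})$. Let $\cG$ be the algebra over $\cO_1\otimes\cdots\otimes\cO_n$ with basis $Z^N$, $N\in\Z_{\geq0}^n$, and product
\begin{align*}
Z^NZ^{N'}=\begin{cases}Z^{N+N'}&\text{if }|N+N'|=|N|+|N'|,\\0&\text{otherwise.}\end{cases}
\end{align*}
It is graded by $|N|$, and we complete it for this grading. Define:
\begin{itemize}
\item $\cS\subset\cG$, the subalgebra spanned by the $Z^Nt^r$ with $r_i=0$ whenever $N_i=0$;
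\item $\cV\subset\cG$, the $\cS$-module spanned by the $Z^Nt^r$ with $r_i\leq\kappa_i$ whenever $N_i=0$;
\item $\pr$, the projection of $\cG$ onto the span of the $Z^Nt^r$ with $p\mid N_id(i)+\kappa_i-r_i$ for all $i$.
\end{itemize}
Under \eqref{coord}, the monomials of $\cV$ correspond to the exponents $u\geq0$, and those of $\pr\cV$ to the exponents $pv\geq0$. The map $\pr$ commutes with multiplication by $p$-th powers. As vector spaces and linear maps, $\cG$, $\cV$ and $\pr$ are tensor products of their one-variable versions $\cG_i$, $\cV_i$ and $\pr$. Finally put
\begin{align*}
\cE=\prod_{I\neq\emptyset}\ \prod_{(r_i)_{i\in I}}E\Big(c_{\#I}Z^I\prod_{i\in I}a_{i,r_i}t_i^{r_i}\Big)\in\cS .
\end{align*}

\begin{Prop}\label{propsurj}
For every $k\geq0$, the map
\begin{align*}
\Phi_k:\cV_{\leq k}\longrightarrow\pr\cV/(\pr\cV)_{>pk+m_0},\qquad P\longmapsto\pr(\cE P),
\end{align*}
is surjective.
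\end{Prop}

Let us see that this implies Theorem \ref{thmhasse}. A term of degree $e$ in $E_f$ comes from $e$ monomials of \eqref{special}, attached to sets $I_1,\ldots,I_e$. Put $g=I_1+\cdots+I_e$. The term carries the power $\tau^{g_1+\cdots+g_n}$, and its $x_i$-exponent is $g_id(i)-r_i'$ for some $r_i'\geq0$. Suppose that it takes $x^u$ to $x^{pv}$, with $u$ as in \eqref{coord}. Then $N_i(pv)\leq N_i+g_i$, with equality exactly when $t_i^{r_i+r_i'}\neq0$ in $\cO_i$. If equality holds for all $i$, then $e=\alpha(v)-\beta(u)$ exactly when $Z^NZ^{I_1}\cdots Z^{I_e}\neq0$. Hence
\begin{align*}
\tau^{\sum_iN_i(u)-\sum_iN_i(pv)}\,\overline M_{vu}
\end{align*}
is a polynomial in $\tau$, and by \eqref{rows} its value at $\tau=0$ is the $(v,u)$ entry of $\Phi_k$. This matrix is square, so surjectivity gives $\mathcal H_\lambda(f)\neq0$.

The proof of Proposition \ref{propsurj} rests on one lemma for $H_i$ and one for the $c_s$.

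\subsubsection{The one-variable factor}
Here we drop the index $i$. For $0\leq r<d$, let $n(r)\in\{0,\ldots,p-1\}$ be the solution of $n(r)d+\kappa\equiv r\bmod p$. Let $\nu(r)$ be the least $N$ for which $Z^Nt^r$ lies in $\pr\cV$. So $\nu(r)=p$ if $n(r)=0$ and $r>\kappa$, and $\nu(r)=n(r)$ otherwise. Put
\begin{align*}
R=\{r:\nu(r)\leq m_0\}.
\end{align*}
By \eqref{rows} with $k=0$, we have $\#R=\kappa+1$. Let $\ell_r(y)$ be the coefficient of $t^r$ in $H^{n(r)}y$, for $y\in\cO$. The matrix $(\ell_r(t^s))$ is unitriangular, so there is a basis $e_0,\ldots,e_{d-1}$ of $\cO$ dual to the $\ell_r$.

\begin{Lemma}\label{lemone}
The span of $1,t,\ldots,t^\kappa$ has a basis $(\tilde e_r)_{r\in R}$ such that each $\tilde e_r-e_r$ is a combination of the $e_{r'}$ with $r'\notin R$.
\end{Lemma}
\begin{proof}
We must show that $\det(\ell_r(t^s))_{r\in R,\,s\leq\kappa}$ is a nonzero polynomial in $a_1,\ldots,a_{d-1}$. The entry is $0$ for $r<s$ and $1$ for $r=s$. For $r>s$ it is $n(r)a_{r-s}$ plus terms of higher degree. So the homogeneous part of lowest possible degree is
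\begin{align*}
\pm\det\big(n(r)a_{r-s}\big),\qquad r\in R,\ r>\kappa,\qquad s\notin R,\ s\leq\kappa .
\end{align*}
For these $r$ we have $1\leq n(r)\leq m_0$, so $n(r)\neq0$ in $\F_p$. Among all bijections between these $r$ and these $s$, the increasing one is the unique minimizer of $\sum(r-s)^2$. Its monomial therefore occurs exactly once.
\end{proof}

Put $b(r,N)=e_rH^NZ^N$. These elements form a basis of $\cG_i$. For $0\leq N<p$, the definition of $e_r$ shows that $\pr b(r,N)$ equals $t^rZ^N$ if $N=n(r)$, and is zero otherwise. Multiplying by powers of $(HZ)^p$, we obtain:
\begin{align}\label{basis}
\begin{split}
&\pr b(r,N)=0\text{ unless }N\equiv n(r)\bmod p;\\
&\text{the other }\pr b(r,N)\text{ form a basis of }\pr\cG_i;\\
&\text{those with }N\geq\nu(r)\text{ form a basis of }\pr\cV_i .
\end{split}
\end{align}
The remaining basis elements of $\pr\cG_i$ are the $t^r$ with $n(r)=0$ and $r>\kappa$. They all have $r\notin R$. Let $\cN_i$ be their span. For a unit $\gamma\in\cO$, multiplication by $\gamma^p$ is an automorphism of $\pr\cG_i$ that preserves $\cN_i$. Hence
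\begin{align}\label{split}
\pr\cG_i=\gamma^p\pr\cV_i\oplus\cN_i ,
\end{align}
and the first summand contains all terms with $N\geq1$.

\subsubsection{The multilinear factor}
For an integer $N\geq0$ put $N^\flat=\lceil(N-m_0)/p\rceil$. We apply this to vectors coordinatewise.

\begin{Lemma}\label{lemmulti}
Let $\nu\in\{0,\ldots,p\}^n$. Consider the matrix with rows $N'\in\nu+p\Z_{\geq0}^n$, $|N'|\leq pk+m_0$, and columns $N\in\nu^\flat+\Z^n_{\geq0}$, $|N|\leq k$, whose entry is the coefficient of $Z^{N'}$ in $Z^N\prod_{I\neq\emptyset}E(c_{\#I}Z^I)$. This matrix is invertible.
\end{Lemma}
\begin{proof}
The map $N'\mapsto N'^\flat$ is a bijection from rows to columns. We index both by $y=(N'-N'^\flat)/(p-1)$. Then $y$ runs over a box $Y$ in $o+\Z^n_{\geq0}$ with lowest corner $o=(\nu-\nu^\flat)/(p-1)\in[0,1]^n$. With ordinary variables $z_1,\ldots,z_n$, let $A_{y',y}\in\F_p[c]$ be the coefficient of $z^{py'-y}=z^{N'-N}$ in $\prod_IE(c_{\#I}z^I)$. It has no terms of degree less than $|N'|-|N|$, and the entry in the lemma is its part of that degree. Both $N^\flat$ and $N-N^\flat$ are non-decreasing functions of the integer $N$, so $|N'|-|N'^\flat|=(p-1)|y'|$. It is therefore enough to show that $\det A$ has a nonzero term of degree $(p-1)\sum_{y\in Y}|y|$.

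Divide $\R^n_{\geq0}$ into the cones spanned by chains $\emptyset\neq I_1\subsetneq\cdots\subsetneq I_s$. Let $\varphi(y)$ be the maximum of $\sum_i\omega(i)y_i$ over all permutations $\omega$ of $\{1,\ldots,n\}$. This function is subadditive, and it is additive on a collection of vectors exactly when they lie in a common cone. Give $c_{\#I}$ the height $\varphi(I)$, which depends only on $\#I$. A term of $A_{y',y}$ comes from a relation $py'=y+\sum j_II$ with $j_I\geq0$. Its height is at least $p\varphi(y')-\varphi(y)$. Equality holds exactly when $y$ and all $I$ with $j_I>0$ lie in the smallest cone containing $y'$, and the term then has degree $p|y'|-|y|$.

Keep only these terms. The resulting matrix is block triangular, with one diagonal block for each relatively open cone. Its determinant is the part of $\det A$ of least possible height, and it has the required degree. So it remains to show that each diagonal block is invertible.

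The points of $Y$ in the open cone of a chain $I_1\subsetneq\cdots\subsetneq I_s$ have the form
\begin{align*}
y=\sum_{l=1}^s\Big(\frac{\mu_l}{p-1}+j_l\Big)I_l ,
\end{align*}
where the $\mu_l\in\{1,\ldots,p-1\}$ are determined by $o$, and $j$ runs over a finite set $J\subset\Z^s_{\geq0}$. This set is closed under decreasing coordinates, because a positive number congruent to $o_i$ modulo $\Z$ is at least $o_i$. At $c_1=\cdots=c_n=1$, the block is the principal submatrix of $\Gamma_{\mu_1}\otimes\cdots\otimes\Gamma_{\mu_s}$ on $J$. By Lemma \ref{lemgauss}, each $\Gamma_{\mu_l}$ is, modulo $p$, a lower triangular matrix times an upper triangular matrix, both with nonzero diagonal. Since $J$ is closed under decreasing coordinates, the tensor product of these factorizations restricts to $J$. So the block is invertible.
\end{proof}

\subsubsection{Proof of Proposition \ref{propsurj}}
We use induction on $k$. All elements of $\pr\cV$ are taken modulo terms of degree greater than $pk+m_0$. Put
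\begin{align*}
Y_I=c_{\#I}Z^I\prod_{i\in I}H_i(t_i),\qquad\theta_i=\Big(\sum_{I\ni i}Y_I\Big)^p,\qquad\gamma_i=d(i)-t_i\frac{H_i'(t_i)}{H_i(t_i)} .
\end{align*}
Each $\gamma_i$ is a unit of $\cO_i$, because $p\nmid d(i)$. The role of the Jacobian ideal is played by
\begin{align*}
\cK=\sum_i\gamma_i^p\theta_i\pr\cV\subset\pr\cV .
\end{align*}

\emph{Step 1: the image of $\Phi_k$ contains $\cK$.} For $k=0$ this is clear, since $\theta_i$ has degree $p>m_0$. Let $k\geq1$. Let $\partial_i$ be the derivation of $\cG$ that multiplies $Z^Nt^r$ by $N_id(i)-r_i$. Then $\pr\circ(\partial_i+\kappa_i)=0$. The element $g_i=\partial_i\sum_IY_I=\gamma_i\sum_{I\ni i}Y_I$ lies in $\cS$, has degree one and satisfies $g_i^p=\gamma_i^p\theta_i$. From $zE'(z)/E(z)=\sum_lz^{p^l}$ we get $\partial_i\cE=\cE\sum_{l\geq0}g_i^{p^l}$. Expanding $\pr((\partial_i+\kappa_i)(\cE P))=0$ gives
\begin{align*}
\pr\big(\cE\cdot(\partial_i+\kappa_i+g_i)P\big)=-\big(g_i^p+g_i^{p^2}+\cdots\big)\pr(\cE P).
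\end{align*}
For $P\in\cV_{\leq k-1}$, the left side is in the image of $\Phi_k$. By induction, $\pr(\cE P)$ can be prescribed arbitrarily up to degree $p(k-1)+m_0$. The factor in front of it is $g_i^p$ times a unit of $\cS$ that is a $p$-th power. So the image contains $g_i^p\pr\cV$.

\emph{Step 2: the Witt vector carry.} In the Witt vectors of $\cO_i$ we can write
\begin{align*}
\sum_r[a_{i,r}t_i^r]=[H_i(t_i)](1+V\delta_i)
\end{align*}
for some $\delta_i$. Then $\cE=\mathrm{AH}(\xi)$ with $\xi=\sum_I[Y_I]\prod_{i\in I}(1+V\delta_i)$. We compute $\xi$ modulo $p$ times the Witt vectors of degree one. By \eqref{witt}, a product of two Verschiebungen can be dropped. This removes the terms with two factors $V\delta_i$. In the terms with one such factor, it lets us replace $\sum_{I\ni i}[Y_I]$ by $[\sum_{I\ni i}Y_I]$. Thus
\begin{align*}
\xi\equiv\sum_I[Y_I]+\sum_iV(\delta_i[\theta_i]).
\end{align*}
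Applying $\mathrm{AH}$ and the last identity of \eqref{witt}, we obtain
\begin{align}\label{factor}
\cE=Q^p\,\cE_0\prod_{i=1}^n\Big(1+\sum_{l\geq1}\eta_{i,l}\theta_i^l\Big),\qquad\cE_0=\prod_IE(Y_I),
\end{align}
with $\eta_{i,l}\in\cO_i$ and $Q$ a unit of $\cG$. Since $\cE$ and the other factors are units of $\cS$, so is $Q^p$. Multiplication by $Q^p$ commutes with $\pr$, and it is an automorphism of $\pr\cV$ that preserves $\cK$ and the degree filtration. So we may delete $Q^p$ from \eqref{factor}. Call the resulting map $\Phi'$. Its image still contains $\cK$, and we must show that it is surjective.

\emph{Step 3: triangularity.} Write $R_i$ and $\nu_i$ for the one-variable data of the $i$-th coordinate, and put $b(r,N)=\bigotimes_ib(r_i,N_i)$. Define the \emph{defect} of $r$ to be the number of $i$ with $r_i\notin R_i$. Let $\Fil^j\subset\pr\cV$ be spanned by the basis elements $\pr b(r,N)$ of defect at least $j$. Multiplication by $Y_I$ sends $b(r,N)$ to $c_{\#I}b(r,N+I)$ or to zero. Hence multiplication by $\cE_0$ does not change the label $r$ of $b(r,N)$, and multiplication by $\theta_i$ does not change the label of $\pr b(r,N)$.

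By Lemma \ref{lemone}, $\cV_{\leq k}$ has a basis of elements $\tilde b(r,N)$, where $|N|\leq k$ and $N_i\geq1$ whenever $r_i\notin R_i$. Here $\tilde b(r,N)$ is obtained from $b(r,N)$ by replacing $e_{r_i}$ with $\tilde e_{r_i}$ in each coordinate with $N_i=0$. We claim that, if $r$ has defect $j$, then
\begin{align}\label{triang}
\Phi'\big(\tilde b(r,N)\big)\equiv\pr\big(\cE_0\,b(r,N)\big)\pmod{\cK+\Fil^{j+1}}.
\end{align}

Put $P=\tilde b(r,N)$ and expand the product in \eqref{factor}. The first term is $\pr(\cE_0P)$. The difference $P-b(r,N)$ involves only labels obtained from $r$ by moving some coordinates out of $R_i$. So this term agrees with the right side of \eqref{triang} modulo $\Fil^{j+1}$.

Every other term has the form
\begin{align*}
\Big(\prod_{i\in J}\theta_i^{l_i}\Big)P_1,\qquad P_1=\pr\Big(\cE_0P\prod_{i\in J}\eta_{i,l_i}\Big),
\end{align*}
with $J\neq\emptyset$ and all $l_i\geq1$. For $i\notin J$, the $i$-th tensor factor of $P_1$ lies in $\pr\cV_i$, and its label is outside $R_i$ if $r_i\notin R_i$. For $i\in J$, decompose the $i$-th factor by \eqref{split} with $\gamma=\gamma_i$. There are two kinds of components.

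Suppose first that a component has its $i$-th factor in $\gamma_i^p\pr\cV_i$ for some $i\in J$. Write it as $\gamma_i^pP_2$. Its contribution is $\gamma_i^p\theta_iP_3$, where $P_3=\theta_i^{l_i-1}P_2\prod_{i'\in J\setminus\{i\}}\theta_{i'}^{l_{i'}}$. In the coordinates $i'\in J\setminus\{i\}$, every monomial of $P_3$ has a positive $Z$-exponent. In the other coordinates, $P_2$ satisfies the condition defining $\cV$, and multiplication by $\cS$ preserves this condition. So $P_3\in\pr\cV$, and the contribution lies in $\cK$.

The remaining component has its $i$-th factor in $\cN_i$ for all $i\in J$. It vanishes unless $N_i=0$, and hence $r_i\in R_i$, for all $i\in J$. Since the labels in $\cN_i$ lie outside $R_i$, this component has defect at least $j+\#J$. After multiplication by $\prod_{i\in J}\theta_i^{l_i}$ it lies in $\pr\cV$, and hence in $\Fil^{j+1}$. This proves \eqref{triang}.

Finally fix $r$ and put $\nu=(\nu_i(r_i))_i$. Then $\nu_i^\flat$ is $0$ if $r_i\in R_i$ and $1$ otherwise. By \eqref{basis}, the right sides of \eqref{triang} with label $r$, written in the basis elements of $\pr\cV$ with label $r$, form exactly the matrix of Lemma \ref{lemmulti}. That matrix is invertible. Therefore $\Fil^j\subset\operatorname{im}\Phi'+\Fil^{j+1}$ for every $j$. As $\Fil^0=\pr\cV$ and $\Fil^{n+1}=0$, the map $\Phi'$ is surjective. This proves Proposition \ref{propsurj} and Theorem \ref{thmhasse}. \qed

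\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{subsec32}
Let $\Delta=\prod_jd_j\Sigma_{n_j}$. For $f$ supported in $\Delta$, let $f^\sharp$ be obtained by substituting, in each group, the elementary symmetric functions of the $x_i$ for the variables. By the fundamental theorem on symmetric polynomials, $f\mapsto f^\sharp$ is a linear isomorphism onto $X$. Let $U$ be the Dwork operator of $f^\sharp$ on the space $\cB$ of the box.

For $r=(r_1,\ldots,r_b)$ with $0\leq r_j\leq n_j$, put $\|r\|=\sum r_j$. Let $\Omega^r\subset\cB$ consist of the series which, for each $j$, are symmetric in the first $r_j$ variables of the $j$-th group, and are alternating in and divisible by the other $n_j-r_j$ variables. This subspace is stable under $U$.

\begin{Prop}\label{proptrace}
For every $f$ over $\F_q$ supported in $\Delta$,
\begin{align*}
\LF(f,T)^{(-1)^{n-1}}=\prod_r\det\big(1-q^{\|r\|}TU^a\mid\Omega^r\big)^{(-1)^{\|r\|}} .
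\end{align*}
\end{Prop}
\begin{proof}
Since $q$ may be replaced by its powers, it is enough to compute $S_1(f)$. The geometric fibre of the elementary symmetric functions over a rational point is a single $\mathfrak S$-orbit, stable under Frobenius. Hence
\begin{align*}
S_1(f)=\frac1{\#\mathfrak S}\sum_{g\in\mathfrak S}S^g,\qquad S^g=\sum_{x:\ x_{g(i)}=x_i^q}\psi\big(\Tr_{\F_q/\F_p}f^\sharp(x)\big).
\end{align*}
Write $U^a=\Psi^a\circ\Theta$ with $\Theta=\prod_{j<a}E^{\sigma^j}_{f^\sharp}(x^{p^j})$. The summand of $S^g$ equals $\Theta(\hat x)$. Indeed, the terms of $f^\sharp$ in a $g$-orbit of length $l$ take values $y,y^q,\ldots,y^{q^{l-1}}$ with $y\in\F_{q^l}$, and $\prod_{j<al}E(\pi\hat y^{p^j})=\psi(\Tr_{\F_{q^l}/\F_p}y)$.

Consider one cycle of $g$, with variables $x_0,\ldots,x_{l-1}$ and relations $x_{i+1}=x_i^q$, the indices being taken modulo $l$. The sum of a monomial $\hat x^e$ over the solutions is $q^l$ if $e=0$. It is $q^l-1$ if $e\neq0$ and $q^l-1$ divides $\sum e_iq^i$, and it is zero otherwise. The system $e_i=qu_i-u_{i-1}$ has a unique rational solution $u$. This solution is integral exactly when the divisibility holds. It is zero if $e=0$, and all its coordinates are positive if $e\neq0$. So the sum equals $q^l$ times the number of integral solutions $u\geq0$, minus the number of integral solutions with all $u_i>0$. Multiplying over the cycles, we get
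\begin{align*}
S^g=\sum_{J:\ gJ=J}(-1)^{\#J}\operatorname{sgn}(g|_J)\,q^{n-\#J}\Tr\big(gU^a\mid x^J\cB\big),
\end{align*}
where $g$ acts by $x_i\mapsto x_{g(i)}$. Averaging over $g$ and grouping the sets $J$ into $\mathfrak S$-orbits gives $S_1(f)=\sum_r(-1)^{n-\|r\|}q^{\|r\|}\Tr(U^a\mid\Omega^r)$, as required.
\end{proof}

We next count weights. Suppose first that there is a single group. The part of $\Omega^r$ with all exponents at most $j$ has dimension
\begin{align*}
\binom{j+r}{r}\binom{j}{n-r}=\binom nr\binom{j+r}{n}.
\end{align*}
The right side counts the pairs $(J,u)$ with $\#J=n-r$, $u\in J+\Z_{\geq0}^n$ and $\sum u_i\leq j$. For several groups, the counts of weight at most a given number are products over the groups. So, if $W_r$ is the weight series of $\Omega^r$ and $w$ is now the weight function of $\Delta$, then
\begin{align}\label{Waff}
\sum_r(-t)^{\|r\|}W_r=\sum_{u\in\Z^n_{\geq0}}t^{w(u)}\prod_{i=1}^n(\mathbf 1_{u_i>0}-t).
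\end{align}
Call this series $W^{\mathrm{aff}}_\Delta$.

Fix $\lambda\in\mesh$. By Theorem \ref{thmhasse} and Lemma \ref{lemcrit}, for general $f$ the polynomial $f^\sharp$ is sharp at $\lambda,\lambda-1,\ldots,\lambda-n$. (At a negative number, sharpness is trivial.) Lemma \ref{lemsub}, Proposition \ref{proptrace} and \eqref{shift} now give
\begin{align}\label{affine}
\Lambda\big(\LF(f,T)^{(-1)^{n-1}},\lambda\big)=\rho(W^{\mathrm{aff}}_\Delta,\lambda)
\end{align}
on a dense open set of $f$. This set meets the locus where the generic Newton polygon is attained. For $\Delta=d\Sigma_n$, formula \eqref{Waff} becomes
\begin{align*}
W^{\mathrm{aff}}_\Delta=\Big(\frac{t^{1/d}-t}{1-t^{1/d}}\Big)^n=\sum_it^{w_i}.
\end{align*}
This proves Theorem \ref{thm1}.

For $I\subset\{1,\ldots,n\}$, let $f_I$ be the restriction of $f$ to the coordinate subspace $\mathbb A^I$. Inclusion--exclusion gives
\begin{align*}
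\LF^*(f,T)^{(-1)^{n-1}}=\prod_I\LF(f_I,T)^{(-1)^{\#I-1}} .
\end{align*}
The face $\Delta_I=\Delta\cap\R^I$ is again a product of simplices, and $f_I$ is general when $f$ is. So \eqref{affine} applies to each factor; for $I=\emptyset$ it is immediate. Summing \eqref{Waff} over $I$ gives $\sum_IW^{\mathrm{aff}}_{\Delta_I}=(1-t)^nW_\Delta$. This proves Theorem \ref{thm2}. \qed

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{subsec33}
Let $\lambda\in\mesh$. By \eqref{main} and \eqref{cw}, the inequality \eqref{boundL} for the generic polygon is an equality at $\lambda'=\lambda$. Comparing the left and right derivatives there, and using \eqref{cw} again, we find
\begin{align}\label{count}
\#\{i:w_i\leq\lambda-\tfrac1p\}\leq\#\{i:s_i<\lambda\}\leq\#\{i:s_i\leq\lambda\}\leq\#\{i:w_i\leq\lambda+\tfrac1p\}.
\end{align}
For the least $\lambda\geq w_i+1/p$ this gives $s_i<\lambda$. For the greatest $\lambda<w_i-1/p$ it gives $s_i>\lambda$. The estimate for $|s_i-w_i|$ follows.

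Now let $p>3D$, let $w$ be a Hodge slope, and take the least $\lambda\geq w+1/p$. Then $\lambda+1/p<w+1/D$. So the four numbers in \eqref{count} all equal $j=\#\{i:w_i\leq w\}$, and the polygon has a vertex with abscissa $j$. By \eqref{main} and \eqref{cw}, its ordinate is $\sum_{i\leq j}c(w_i)/(p-1)$. Since $\lceil y-\lambda\rceil=\lceil y-w\rceil$ for all $y\in\frac1D\Z$, this is the stated value. Corollary \ref{cor1} is proved.

For Corollary \ref{cor2}, note that $f$ satisfies \eqref{main}. Inverting \eqref{trace} shows that $f$ is sharp, with respect to $\Delta$, at every $\lambda\in\mesh$. Let $\pi_\chi$ be the uniformizer of $\Z_p[\zeta_{p^\ell}]$ with $E(\pi_\chi)=\chi(1)$. By \cite{LW09}, formula \eqref{trace} holds for $\LF^*(f,\chi,T)$ when $\pi$ is replaced by $\pi_\chi$ in the definition of $U$. The bound \eqref{bound} and Lemma \ref{lemcrit}(i) hold for this operator with the same proofs, if each slope $s$ is replaced by $p^{\ell-1}s$. The matrix \eqref{Mbar} is unchanged, so $f$ is still sharp at every $\lambda$. Multiplication by $q$ now shifts the rescaled slopes by $p^{\ell-1}$. Hence
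\begin{align*}
\sum_s(\lambda-p^{\ell-1}s)_+=\rho\big((1-t^{p^{\ell-1}})^nW_\Delta,\lambda\big),
\end{align*}
which is the assertion. \qed

\begin{remark}
Two problems remain. The first is to find the supporting lines of slope $\lambda\notin\mesh$, which would complete the determination of the generic polygon. This seems to need minors of iterates of $U$, and our determinant controls only one step. The second is to decide for which polytopes \eqref{main} holds. By \eqref{boundL}, the inequality $\leq$ holds for every non-degenerate Laurent polynomial. Equality cannot hold for all polytopes, in view of Wan's counterexamples \cite{Wan93} to generic ordinarity.
\end{remark}

\end{document}
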